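\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\pee}{\mathbb P}
\newcommand{\re}{\mathcal R}
\newcommand{\K}{\mathcal K}
\newcommand{\vi}{\varphi}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\LE}{\operatorname{LE}}
\newcommand{\esc}{\operatorname{esc}}
\newcommand{\QED}{\hspace*{\fill}\rule{2mm}{2mm}\par\medskip}
\numberwithin{equation}{section}

\begin{document}
\title{\bf The Abelian Sandpile on Trees and in High Dimensions: Group Structure and Optimal Addition Rates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}\footnotesize
{\bf Abstract:} We study the stationary Abelian sandpile on regular trees, on $\Z^d$ with $d\geq5$, and on every other transitive graph with square summable Green's function $G$. We prove that the infinite volume measure is isomorphic to Haar measure on a compact abelian group, on which the addition operators act as translations. This determines the addition rates $\vi$ for which an infinite volume process exists. The condition $\sum_x\vi(x)G(o,x)<\infty$ of Maes, Redig and Saada is necessary as well as sufficient. After removal of a deterministic drift the exact condition is $\sum_x\vi(x)G(o,x)^2<\infty$, which allows constant rates.
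\end{quote}

\section{Introduction}

In the sandpile model of Bak, Tang and Wiesenfeld \cite{BTW}, grains are added at the same rate at all sites of a finite volume. The avalanches are critical, and a given site feels additions made arbitrarily far away. As the volume grows, the rate at which that site topples diverges. It is therefore not clear what the dynamics should be in infinite volume.

Maes, Redig and Saada \cite{MRS} constructed a stationary process on the Bethe lattice by letting the addition rate $\vi$ decay, so that
\[
\sum_x\vi(x)G(o,x)<\infty .
\]
The stationary measure was later obtained on $\Z^d$ \cite{AJ} and on all graphs whose wired spanning forest has one-ended trees \cite{JW}. The process was obtained on $\Z^d$, $d\ge3$, where it is ergodic \cite{JR}, and on further transitive graphs \cite{Ja}. Avalanches are now known to be finite on $\Z^2$ as well \cite{BR}. All these constructions of the process assume the above summability condition. In the other direction, \cite{MRS} contains an obstruction to homogeneous addition with integrable toppling numbers, and translation invariant additions on $\Z^d$ are studied in \cite{FR}. We know of no proof that the condition is necessary, and of no process that goes beyond it.

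In finite volume the dynamics is a random walk on a finite group \cite{Dhar}. For strongly dissipative models this picture survives the thermodynamic limit, with a compact group \cite{MRS2}. For the critical model on $\Z^d$, Schmidt and Verbitskiy \cite{SV} mapped the recurrent configurations onto the compact group of functions that are harmonic modulo one. They used summable finite differences of $G$, and left open whether their map is almost one-to-one. Functions harmonic modulo one also govern the spectral gap on large tori \cite{HJL}, and the periodic motions observed in \cite{LS}.

Here we show that on any transitive graph with $\sum_xG(o,x)^2<\infty$, a typical configuration is determined by its potential modulo one. The critical sandpile is then a compact group, and the existence problem for its dynamics can be solved completely. The summability condition turns out to be necessary. For a much larger class of rates, however, the only divergent part of the dynamics is a deterministic translation of the group. Once it is removed, a limit exists if and only if $\sum_x\vi(x)G(o,x)^2<\infty$. On the binary tree this replaces the weight $2^{-|x|}$ of \cite{MRS} by $4^{-|x|}$. For $\vi\equiv1$ no sand has to be removed at all: the original chains, observed along a time grid of vanishing mesh, converge to a Markov process with a spectral gap.

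Section 2 collects the finite volume facts that we use. The results are stated in Section 3 and proved in Section 4.

\section{Finite Volume Abelian Sandpiles}

The material of this section is known. We refer to \cite{Dhar,HLMPPW} for sandpiles, and to \cite{LL,LP} for spanning trees and loop-erased walks.

\subsection{Toppling Matrix, Green's Function}

Throughout, $S$ is a connected, transient, vertex-transitive simple graph of degree $D$, with origin $o$. We write $\deg_A(x)$ for the number of neighbors of $x$ in $A$, and $B(x,r)$ for balls. Simple random walk is denoted by $(X_t)$ and its transition matrix by $P$. The toppling matrix is $\Delta=D(I-P)$.

The letters $V,W$ denote finite subsets of $S$. Functions on $W$ are extended by zero, and functions on $S$ are restricted to $W$ when needed. Let $P_W,\Delta_W$ be the restrictions of $P,\Delta$ to $W$. The matrix $G_W=\Delta_W^{-1}=D^{-1}\sum_nP_W^n$ increases to the Green's function $G$ as $W\uparrow S$. We have
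\begin{equation}\label{super}
\sum_{x'\sim x}G(x',y)\le D\,G(x,y).
\end{equation}

\subsection{Recurrent Configurations, Toppling Numbers}

A stable configuration $\eta\in\{1,\dots,D\}^W$ is {\sl recurrent} if there is no nonempty $F\subset W$ with $\eta\le\deg_F$ on $F$. Equivalently, all of $W$ burns if we repeatedly burn a site whose height exceeds its number of unburnt neighbors in $W$. The set $\re_W$ of recurrent configurations contains exactly one element of each class of $\Z^W/\Delta_W\Z^W$. Thus $|\re_W|=\det\Delta_W$. Let $\mu_W$ be the uniform measure on $\re_W$, with expectation $\E_W$.

For $\zeta\in\Z^W$, let $U_W(\zeta)\in\Z^W$ be the unique function such that $\zeta-\Delta_WU_W(\zeta)\in\re_W$. Then
\begin{equation}\label{equiv}
U_W(\zeta+\Delta_Wv)=U_W(\zeta)+v,\qquad v\in\Z^W.
\end{equation}
For $Z\in\Z^W$ and $\eta\in\re_W$ put
\[
u_W^Z(\eta)=U_W(\eta+Z),\qquad a_W^Z\eta=\eta+Z-\Delta_Wu_W^Z(\eta).
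\]
The maps $a_W^Z$ form an action of $\Z^W/\Delta_W\Z^W$ on $\re_W$, which preserves $\mu_W$. For $Z\geq0$, $a^Z_W$ is the usual addition operator and $u^Z_W\geq 0$ counts the topplings. For general $Z$ the toppling numbers may be negative. In all cases
\begin{equation}\label{balance}
u_W^Z(\eta)=G_WZ+G_W\eta-G_W(a_W^Z\eta),\qquad \E_Wu_W^Z=G_WZ.
\end{equation}

We say that $v:S\to\Z$ {\sl stabilizes} $\zeta$ at $x$ if $\zeta(x)-\Delta v(x)\le D$. This property is preserved by adding a constant to $v$, by lowering $v$ away from $x$, and hence by taking the minimum of two functions. We need a signed form of the least action principle of \cite{FLP}.

\begin{lemma}\label{least}
If $v$ stabilizes $\zeta$ on $W$ and $v\ge0$ outside $W$, then $v\geq U_W(\zeta)$. In particular $U_W$ is nondecreasing.
\end{lemma}

\noindent{\bf Proof:} Otherwise $U_W(\zeta)-v$ has a positive maximum, attained on a set $F\subset W$. On $F$ we have $\Delta(U_W(\zeta)-v)\geq D-\deg_F$. Hence $\zeta-\Delta U_W(\zeta)\le\deg_F$ on $F$, contrary to recurrence. \QED

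\subsection{Spanning Trees, Loop-Erased Walks}

The {\sl wired graph} of $W$ is obtained by identifying $S\setminus W$ to a single sink. On any finite multigraph with a sink there are as many recurrent configurations as spanning trees. By Wilson's theorem \cite{Wi}, the path from a site to the sink in a uniform spanning tree is the loop-erasure $\LE$ of a random walk. The same holds for any Markov chain that is absorbed at the sink, if oriented trees are weighted by the product of their transition probabilities.

For a self-avoiding path $\gamma=(\gamma_0,\dots,\gamma_n)$ in $W$, write $|\gamma|=n$ and $\gamma^-=\{\gamma_0,\dots,\gamma_{n-1}\}$. Put
\[
\omega_W(\gamma)=\frac{\det\Delta_{W\setminus\gamma^-}}{\det\Delta_W},\qquad
\hat\omega_W(\gamma)=\sum_{t\ge0}\pee_{\gamma_0}\big(X[0,t]\subset W,\ \LE(X[0,t])=\gamma\big).
\]
A walk with loop-erasure $\gamma$ consists of the steps of $\gamma$ and, for each $0\le i\le n$, a loop at $\gamma_i$ inside $W_i=W\setminus\{\gamma_0,\dots,\gamma_{i-1}\}$. With Cramer's rule this gives
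\begin{equation}\label{weights}
\omega_W(\gamma)=\prod_{i<n}G_{W_i}(\gamma_i,\gamma_i)\ \le\ D\prod_{i\le n}G_{W_i}(\gamma_i,\gamma_i)=\hat\omega_W(\gamma)=D\,\frac{\det\Delta_{W\setminus\gamma}}{\det\Delta_W}.
\end{equation}

\subsection{Waves}\label{waves}

The avalanche caused by one grain at $x$ splits into {\sl waves}, in each of which a set of sites topples once. Let $T_x^W$ be the tree of $x$ in the uniform spanning forest rooted at $\{x\}\cup(S\setminus W)$. Under $\mu_W$, the expected number of waves that topple exactly the set $A$ equals $G_W(x,x)$ times the probability that $T^W_x$ has vertex set $A$ \cite{IKP,JR,BHJ}.

\begin{lemma}\label{aval}
There are numbers $\kappa_r\to0$ such that, for all $W\ni x$, the avalanche started at $x$ topples a site outside $B(x,r)$ with $\mu_W$-probability at most $\kappa_r$.
\end{lemma}

\noindent{\bf Proof:} The probability is at most $G(o,o)\,\pee(T^W_x\not\subset B(x,r))$. Generate all the forests by Wilson's cycle popping with the same stacks. Then $T^W_x$ increases with $W$, since a site whose arrows lead to $x$ is never popped again. The limit is the tree of $x$ in the wired spanning forest with $x$ wired to infinity. On a transient transitive graph this tree is almost surely finite \cite{LMS}. \QED

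\section{Main results}

\subsection{Notation, definitions}

Let $\Omega=\{1,\dots,D\}^S$, with the product topology. By \cite{JW,LMS}, $\mu_V$ converges as $V\uparrow S$ to an automorphism invariant measure $\mu$. Put $\rho=\int\eta(o)\,d\mu$. By Lemma \ref{aval}, avalanches are finite $\mu$-almost surely, and the finite volume addition operators are approximated by local maps uniformly in the volume. As in \cite{MRS,JR}, this yields commuting addition operators $a_x$ that preserve $\mu$.

Except in Proposition \ref{low}, we assume from now on the
\begin{equation}\label{bubble}
\mbox{\bf Bubble Condition:}\qquad \beta:=D^2\sum_xG(o,x)^2=\sum_{n\geq0}(n+1)P^n(o,o)<\infty.
\end{equation}
It holds on regular trees of degree $D\geq3$, on all other nonamenable transitive graphs, and on $\Z^d$ for $d\geq5$.

Consider the compact abelian group $\K$ and its coset $\K_\rho$ given by
\[
\K=\{b\in(\R/\Z)^S:\Delta b=0\},\qquad \K_\rho=\{b\in(\R/\Z)^S:\Delta b=-\rho\}.
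\]
By Haar measure on $\K_\rho$ we mean its unique $\K$-invariant probability measure. Real functions are reduced modulo one when they are used as group elements. For example, $G_x=G(x,\cdot)\in\K$. We write $\Z^{(S)}$ for the finitely supported integer functions.

\subsection{Group structure of the thermodynamic limit}

\begin{theorem}\label{group}
\begin{enumerate}
\item The limit
\[
H(\eta)=\lim_{k\to\infty}\frac1D\sum_{n<k}P^n(\eta-\rho)
\]
exists coordinatewise in $L^2(\mu)$, and $\Delta H(\eta)=\eta-\rho$.
\item The map $h=H\bmod1$ is one-to-one on a set of full measure, and sends $\mu$ to Haar measure on $\K_\rho$. It commutes with the automorphisms of $S$, and $h(a_x\eta)=h(\eta)+G_x$.
\item Let $f$ run through representatives of $\Z^{(S)}/\Delta\Z^{(S)}$. The functions $\chi_f=e^{2\pi i\langle f,H\rangle}$ form an orthonormal basis of $L^2(\mu)$, and $\chi_f\circ a_x=e^{2\pi iGf(x)}\chi_f$.
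\end{enumerate}
\end{theorem}

Every $b\in\K$ therefore acts on $(\Omega,\mu)$ by the measure preserving map
\[
\tau_b\eta=h^{-1}(h(\eta)+b),
\]
and $a_x=\tau_{G_x}$. Like every action of a compact group by translations, this action is continuous in measure.

\medskip\noindent{\bf Remark.} The coordinates of $h$ are infinite volume versions of the toppling invariants of \cite{DRSV}. For independent variables in place of $\eta$, convolution with a square summable Green's function modulo one was used by Hayes \cite{Ha}. The main point of Theorem \ref{group} is that $h$ loses no information.

\subsection{Infinite volume dynamics}

Let $\vi:S\to[0,\infty)$, and let $N_t=(N^x_t)_{x\in S}$ be independent Poisson processes with rates $\vi(x)$. Fix any sequence $V_j\uparrow S$. The stationary chain in $V_j$ is
\[
\eta^j_t=a_{V_j}^{N_t}\eta^j_0,
\]
where $\eta^j_0$ has law $\mu_{V_j}$ and is independent of $N$. We say that a sequence of processes {\sl converges} if its finite-dimensional distributions converge to those of an $\Omega$-valued process that is continuous in probability. We also consider the semigroups used in \cite{MRS},
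\[
S^\vi_V(t)=\exp\Big(t\sum_{x\in V}\vi(x)(a_x-I)\Big),\qquad a_xF=F\circ a_x.
\]
The number of topplings in $[0,t]$ is defined as the increasing limit of the toppling numbers of $\prod_{x\in V_j}a_x^{N^x_t}\eta$, where $\eta$ has law $\mu$ and is independent of $N$. Two conditions on $\vi$ will appear:
\begin{align}
\mbox{\bf Summability:}\qquad&\sum_x\vi(x)G(o,x)<\infty,\label{S1}\\
\mbox{\bf Square Summability:}\qquad&\sum_x\vi(x)G(o,x)^2<\infty.\label{S2}
\end{align}
By (\ref{super}), neither depends on the choice of $o$.

\begin{theorem}\label{nec}
The following are equivalent.
\begin{enumerate}
\item Condition (\ref{S1}) holds.
\item $S^\vi_{V_j}(t)$ converges strongly in $L^2(\mu)$ to a strongly continuous semigroup.
\item The chains $\eta^j$ converge.
\item For some $t>0$, with positive probability, some site topples only finitely often in $[0,t]$.
\end{enumerate}
\end{theorem}

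The sufficiency of (\ref{S1}) goes back to \cite{MRS,JR,Ja}. What is new is its necessity.

To go further, we choose a solution $w:S\to\R$ of $\Delta w=\vi$. Solutions exist by linear duality, because $\Delta$ is injective on finitely supported functions. Under (\ref{S2}) the series
\begin{equation}\label{bt}
b_t=tw+\sum_x\big(N^x_t-t\vi(x)\big)G_x
\end{equation}
converges coordinatewise in $L^2$. Since $\Delta b_t=N_t$, it defines an element of $\K$.

\begin{theorem}\label{process}
Assume (\ref{S2}) and $\Delta w=\vi$. Let $\eta^w_t=\tau_{b_t}\eta$, where $\eta$ has law $\mu$ and is independent of $N$.
\begin{enumerate}
\item $\eta^w$ is a stationary Markov process, continuous in probability, and
\[
\eta^w_t=\eta^w_0+N_t-\Delta n_t,
\]
where $n_t(x)$ is integer valued and square integrable, with mean $tw(x)$.
\item Its semigroup maps $\chi_f$ to $e^{t\lambda_f}\chi_f$, where
\[
\lambda_f=2\pi i\langle f,w\rangle+\sum_x\vi(x)\big(e^{2\pi iGf(x)}-1-2\pi iGf(x)\big).
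\]
The process is mixing if $\vi>0$ everywhere. On functions of mean zero the semigroup has $L^2(\mu)$ norm at most $\exp(-2tD^{-2}\inf\vi)$.
\item There are deterministic $Y_j(t)\in\Z^{V_j}$, supported on the inner boundary of $V_j$, such that the processes $a_{V_j}^{Y_j(t)}\eta^j_t$ converge to $\eta^w$.
\end{enumerate}
Conversely, if (\ref{S2}) fails, then no choice of deterministic $Y_j(t)\in\Z^{V_j}$ makes $a_{V_j}^{Y_j(t)}\eta^j_t$ converge.
\end{theorem}

Every bounded $\vi$ satisfies (\ref{S2}). For constant rates, a vanishing change of the observation times can replace the boundary correction.

\begin{theorem}\label{constant}
Let $\vi\equiv1$. Let $V_j$ be the ball $B(o,j)$ in a regular tree of degree $D\geq3$, or the cube $[-j,j]^d$ in $\Z^d$, $d\geq5$. Put $c_j=\sum_xG_{V_j}(o,x)$, so that $c_j\to\infty$.
\begin{enumerate}
\item The processes $\eta^j_{\lfloor c_jt\rfloor/c_j}$ converge to $\eta^w$. On the tree, $w$ is the radial solution of $\Delta w=1$ with $w(o)=0$. On $\Z^d$, $w(x)=-\|x\|_2^2/(2d)$.
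\item The slowed processes $\eta^j_{t/c_j}$ converge to the deterministic flow $\tau_{t\mathbf 1}\eta$ of period one, started from $\mu$. With probability tending to one, a given site topples exactly once during $[0,1/c_j]$.
\end{enumerate}
\end{theorem}

Finally, among transient transitive graphs, the bubble condition is exactly the range in which Theorem \ref{nec} is true.

\begin{proposition}\label{low}
Suppose that (\ref{bubble}) fails, as it does on $\Z^3$ and $\Z^4$. Then there is a rate $\vi$ that violates (\ref{S1}) and for which statement 2 of Theorem \ref{nec} holds.
\end{proposition}

\noindent{\bf Remarks.}\\
1. Under (\ref{S1}), the choice $w=G\vi$ gives the process of \cite{MRS}. If (\ref{S1}) fails, no solution $w$ is nonnegative. Then $n_t$ is a signed number of topplings, measured relative to the drift that was removed.

\noindent 2. Beyond (\ref{S1}) we claim continuity in probability only, and not cadlag paths.

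\noindent 3. We do not obtain an analogue of Theorem \ref{group}, or the exact condition on $\vi$, on $\Z^d$ with $d\le4$.

\section{Proofs}

The central step is Proposition \ref{cancel}. It says that distant additions and removals cause no net topplings near the origin if their {\sl expected} effect there is small, however many grains are involved. It rests on a variance bound, on an inequality that follows the negative topplings along self-avoiding paths, and on a strict gain in this inequality when topplings of both signs are close to each other.

\subsection{Fluctuations of the potential}

\begin{lemma}\label{var}
There is $C=C(S)$ such that for all $W$, and all $f=G_Wq$ with $q\geq0$,
\[
\Var_W\langle f,\eta\rangle\le C\|f\|_2^2 .
\]
Consequently there are finite numbers $\varepsilon_k\to0$ such that, for all $W\ni x$ and $k\geq0$,
\begin{equation}\label{tail}
\Var_W\big(P_W^kG_W\eta(x)\big)\le\varepsilon_k .
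\end{equation}
\end{lemma}

\noindent{\bf Proof:} For (\ref{tail}), take $q=P^k_W\delta_x$. Then $0\le f\le D^{-1}\sum_{n\geq k}P^n(x,\cdot)$. By (\ref{bubble}) and transitivity, the $\ell^2$ norm of the right hand side tends to zero and does not depend on $x$. We prove the first claim in three steps. Write $g=DG$ for the expected number of visits of the walk, so that $\sum_yg(x,y)^2=\beta$.

\smallskip
1. {\sl The covariance in terms of trees.} In the uniform spanning tree of the wired graph, let $A_x\ni x$ be the set of sites whose path to the sink contains $x$. Let $\nu(x)=\deg_{A_x}(x)$. We use the decomposition of \cite{Pr,JW}. Burn $\eta$ without allowing $x$ to burn, and call the remaining set $A'_x$. A stable $\eta$ is recurrent with $A_x'=A$ if and only if
\begin{itemize}
\item[(i)] $\eta-\deg_A$ is recurrent on the wired graph with $A$ deleted;
\item[(ii)] $\eta|_{A\setminus\{x\}}$ is recurrent on the graph induced by $A$, with sink $x$;
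\item[(iii)] $\deg_A(x)<\eta(x)\le D$.
\end{itemize}
A tree with $A_x=A$ consists of a spanning tree of each of these two graphs, and an edge from $x$ to the complement of $A$. So $A'_x$ and $A_x$ have the same law. Given $A'_x$, the three parts of $\eta$ are independent and uniform. In particular
\begin{equation}\label{mean}
2\,\E[\eta(x)\mid A_x'=A]=D+1+\deg_A(x),\qquad 2\,\E\eta(x)=D+1+\E\nu(x).
\end{equation}
This argument is valid on any graph with a sink, with $D$ replaced by the degree of $x$. We may therefore apply the second formula to a site $y\ne x$ in the graphs of (i) and (ii).

If $y\in A$, its degree there is $\deg_A(y)$, and $\nu(y)$ is unchanged. If $y\notin A$, its degree and its height are both lowered by $\deg_A(y)$, and $\nu(y)$ is lowered by
\[
r(x,y)=\deg_{A_x}(y)\,\mathbf 1\{x\in A_y\},\qquad x\neq y.
\]
Since $r(x,y)=0$ when $y\in A_x$, both cases give
\[
2\,\E[\eta(y)\mid A'_x=A]=D+1+\E\big[\nu(y)-\Delta\mathbf 1_{A_x}(y)-r(x,y)\bigm|A_x=A\big].
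\]
By conditional independence and (\ref{mean}), for $y\ne x$,
\begin{equation}\label{cov}
4\Cov_W(\eta(x),\eta(y))=\Cov\big(\nu(x),\ \nu(y)-\Delta\mathbf 1_{A_x}(y)-r(x,y)\big).
\end{equation}
For $y=x$ put $r(x,x)=0$. The two sides then differ by at most a constant.

\smallskip
2. {\sl Summation.} Multiply (\ref{cov}) by $f(x)f(y)$ and sum. For $Y\geq0$ we have $|\Cov(\nu(x),Y)|\le D\,\E Y$. By Wilson's theorem and (\ref{super}),
\begin{gather*}
\E\langle f,\Delta_W\mathbf 1_{A_x}\rangle=\sum_yq(y)\,\pee(y\in A_x)\le Df(x),\\
\E\, r(x,y)\le\sum_{z\sim y}g(z,x)g(x,y)\le Dg(x,y)^2.
\end{gather*}
Here $\langle f,\Delta_W\mathbf 1_{A_x}\rangle=\langle q,\mathbf 1_{A_x}\rangle\ge0$. A symmetric matrix with bounded absolute row sums is bounded on $\ell^2$. So the last two terms of (\ref{cov}) contribute at most $C\|f\|_2^2$, and it remains to bound $\sum_y|\Cov(\nu(x),\nu(y))|$.

\smallskip
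3. {\sl A coupling.} Fix $x'\sim x$ and $y'\sim y$ in $W$. Let $E=\{x'\in A_x\}$ and $F=\{y'\in A_y\}$. We claim that
\begin{equation}\label{diagram}
\begin{split}
|\Cov(\mathbf 1_E,\mathbf 1_F)|\le{}& Dg(x,y)^2\\
&+D^2\sum_{v,z}g(x,v)^2g(y,z)^2g(y,v)\big[g(v,z)+g(x,z)\big].
\end{split}
\end{equation}
This suffices. Indeed,
\[
g(y,v)[g(v,z)+g(x,z)]\le g(y,v)^2+\tfrac12g(v,z)^2+\tfrac12g(x,z)^2,
\]
so the sum over $y$ of the right hand side of (\ref{diagram}) is at most $D\beta+2D^2\beta^3$.

For a self-avoiding path $\gamma$ from $x'$ to $x$, let $E_\gamma$ be the event that the tree path from $x'$ begins with $\gamma$. These events partition $E$. Let $p_\gamma$ be the probability that the walk from $x$ leaves $W$ before hitting $\gamma^-$. Trees in $E_\gamma$ correspond to forests rooted outside $W\setminus\gamma^-$ in which the root of $x$ is not in $\gamma^-$. Hence $\pee(E_\gamma)=\omega_W(\gamma)p_\gamma$, and we may assume $p_\gamma>0$. By (\ref{weights}) and (\ref{super}),
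\begin{equation}\label{through}
\sum_{\gamma\ni v}\omega_W(\gamma)\le g(x',v)g(v,x)\le Dg(x,v)^2.
\end{equation}
We have $|\Cov(\mathbf 1_E,\mathbf 1_F)|\le\sum_\gamma\pee(E_\gamma)|\pee(F|E_\gamma)-\pee(F)|$. By (\ref{through}), the paths containing $y$ account for the first term of (\ref{diagram}).

Suppose that $y\notin\gamma$. Given $E_\gamma$, the tree path from $y'$ is the loop-erasure of a chain $X^\gamma$ that follows $\gamma$ when it is in $\gamma^-$, and moves as simple random walk elsewhere. Start $X$ and $X^\gamma$ at $y'$, stop them on leaving $W$, and let them agree until they hit $\gamma^-$, at time $\sigma$. If they never do, their loop-erasures coincide.

Otherwise let $J$ be the initial segment of $\LE(X[0,\sigma])$ ending at $y$ if this path contains $y$, and let $J=\{y\}$ if it does not. Then $J\cap\gamma^-=\emptyset$. If neither chain visits $J$ after time $\sigma$, then $y$ lies on both final loop-erasures or on neither. Moreover,
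\[
\pee(X_\sigma=v,\ z\in J)\le Dg(y,z)^2g(y,v),
\]
since for $z\ne y$ the walk from $y'$ must visit $z,y,v$ in this order, and for $z=y$ it must visit $v$. From $v$, the walk $X$ visits $z$ with probability at most $g(v,z)$. The chain $X^\gamma$ is sent to $x$ by $\gamma$ on average $1/p_\gamma$ times. It therefore visits $z\notin\gamma^-$ with probability at most $g(x,z)/p_\gamma$. Thus
\[
p_\gamma|\pee(F|E_\gamma)-\pee(F)|\le D\sum_{v\in\gamma}\sum_zg(y,z)^2g(y,v)\big[g(v,z)+g(x,z)\big].
\]
Multiplying by $\omega_W(\gamma)$ and using (\ref{through}), we obtain (\ref{diagram}). \QED

\subsection{Cancellation of positive and negative topplings}

We first bound the total weight of self-avoiding paths. The idea of controlling the erased loops by $\beta$ is taken from \cite{Hu}.

\begin{lemma}\label{paths}
For $x\in W$ and $N\geq1$,
\[
\sum_{\gamma:\ \gamma_0=x,\ |\gamma|<N}\omega_W(\gamma)\le2\sum_{0\le t\le2\beta N-1}\pee_x(X[0,t]\subset W)\le4\beta N.
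\]
\end{lemma}

\noindent{\bf Proof:} Put $\alpha_t=\pee_x(X[0,t]\subset W,\ |\LE(X[0,t])|<N)$ and $\alpha=\sum_t\alpha_t<\infty$. By (\ref{weights}), the left hand side is at most $\alpha$.

If a walk of $t$ steps has loop-erasure $\gamma$ and loops of lengths $\ell_0,\dots,\ell_n$, then $t+1=\sum_i(\ell_i+1)$. For each $i$, the loops at $\gamma_i$ have total probability weight at least $1$. With the extra factor $\ell_i+1$, their total weight is at most $\beta$. Hence $\sum_t(t+1)\alpha_t\le\beta N\alpha$. The times with $t+1>2\beta N$ therefore contribute at most half of $\alpha$. \QED

Now fix $Z:S\to\Z$ and a finite set $B$, possibly empty, on which $Z$ vanishes. Define
\[
M_W(\zeta)=U_W(\zeta)\wedge U_W(\zeta+Z),\qquad
M^B_W(\zeta)=M_W(\zeta)+U_{W\cap B}\big(\zeta-\Delta M_W(\zeta)\big).
\]
Both maps satisfy (\ref{equiv}). Lemma \ref{least}, applied to $v-M_W(\zeta)$, gives:
\begin{equation}\label{comp}
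\begin{array}{l}
\mbox{if $v$ stabilizes $\zeta$ on $W\cap B$ and $v\geq M_W(\zeta)$ outside $W\cap B$,}\\
\mbox{then $v\geq M^B_W(\zeta)$.}
\end{array}
\end{equation}
The minimum $M_W(\zeta)$ stabilizes $\zeta$ at every site of $W$ where $Z=0$. By (\ref{comp}), $M_W^B(\zeta)\le M_W(\zeta)$, with equality outside $B$. So $M^B_W(\zeta)$ also stabilizes $\zeta$ at all these sites. Put
\[
e^B_W(x)=-\sum_{\eta\in\re_W}M^B_W(\eta)(x),\qquad e_W=e_W^\emptyset .
\]
Write $u^\pm=\max(\pm u,0)$. Since $U_W$ vanishes on $\re_W$,
\[
e_W(x)=\det\Delta_W\cdot\E_W\big[u^Z_W(x)^-\big].
\]
Also $e^B_W(x)=e_W(x)$ for $x\notin B$.

\begin{lemma}\label{step}
If $z\in W$ and $Z(z)=0$, then with $W'=W\setminus\{z\}$,
\[
e^B_W(z)\le\sum_{y\in W',\ y\sim z}e^B_{W'}(y).
\]
\end{lemma}

\noindent{\bf Proof:} We count in two ways the classes of $\Z^W/\Delta_W\Z^{W'}$ on which
\begin{equation}\label{between}
M^B_W(\zeta)(z)\le0<U_W(\zeta)(z).
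\end{equation}
By (\ref{equiv}), this condition depends only on the class of $\zeta$.

One system of representatives is $\{\eta+k\Delta_W\delta_z:\eta\in\re_W,\ k\in\Z\}$. For these, (\ref{between}) reads $0<k\le-M^B_W(\eta)(z)$. So the number of classes is $e^B_W(z)$.

Another system consists of all $\zeta$ with $\zeta|_{W'}\in\re_{W'}$, the integer $\zeta(z)$ being arbitrary. Let such a $\zeta$ satisfy (\ref{between}). Then $\zeta(z)>D$, for otherwise the zero function stabilizes $\zeta$ and $U_W(\zeta)\le0$.

Put $k=-M^B_W(\zeta)(z)\geq0$. The functions $U_W(\zeta)+k$ and $U_W(\zeta+Z)+k$ on $S$ are nonnegative at $z$ and outside $W$. Lemma \ref{least} in $W'$, applied to each of them, gives $M_W(\zeta)+k\geq M_{W'}(\zeta)$. It follows that $v=M^B_W(\zeta)+k$, which vanishes at $z$, satisfies the hypotheses of (\ref{comp}) in $W'$. Thus $v\geq M^B_{W'}(\zeta)$. Since $v$ stabilizes $\zeta$ at $z$ and $v(z)=0$,
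\[
D<\zeta(z)\le D-\sum_{y\sim z}v(y)\le D-\sum_{y\sim z}M^B_{W'}(\zeta)(y).
\]
Given $\zeta|_{W'}$, this leaves at most $-\sum_{y\sim z}M^B_{W'}(\zeta)(y)$ values for $\zeta(z)$. Summing over $\re_{W'}$ proves the lemma. \QED

In the rest of this subsection, $(V_j)$ is any sequence of finite sets that eventually contains each site.

\begin{lemma}\label{sign}
If $Z_j\in\Z^{V_j}$ and $G_{V_j}Z_j$ converges pointwise to a constant $s>0$, then $\E_{V_j}[u_{V_j}^{Z_j}(o)^-]\to0$.
\end{lemma}

\noindent{\bf Proof:} Write $\psi_j=G_{V_j}Z_j$. The integers $Z_j(y)=\Delta\psi_j(y)$ tend to zero. So $Z_j$ vanishes on any given finite set for large $j$.

\smallskip
1. {\sl Passing to the limit.} Let $\gamma$ be a self-avoiding path from $o$, with endpoint $x$. Abbreviate $W=V_j\setminus\gamma^-$, $Z=Z_j$ and $u=u_W^{Z}$. If $\sigma$ is the exit time of $W$, then for each fixed $y\notin\gamma^-$,
\begin{equation}\label{drift}
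\E_Wu(y)=G_WZ(y)=\psi_j(y)-\E_y\psi_j(X_\sigma)\longrightarrow s\,\pee_y(X\mbox{ never hits }\gamma^-).
\end{equation}
For $y=x$ we denote the last probability by $\esc(\gamma)$. By (\ref{balance}) and (\ref{tail}), for each fixed $y$ and all large $j$,
\begin{equation}\label{L2}
\E_W[u(y)^2]\le K^2,\qquad K=s+2\sqrt{\varepsilon_0}+1.
\end{equation}
By a diagonal argument, it is enough to treat subsequences along which
\[
m(\gamma)=\lim_j\E_W[u(x)^-]\in[0,K]
\]
exists for every $\gamma$. The limit $\omega(\gamma)=\lim_j\omega_{V_j}(\gamma)>0$ exists by (\ref{weights}). Let $\Gamma_n(\gamma)$ be the set of self-avoiding extensions of $\gamma$ by $n$ steps. Iterate Lemma \ref{step} with $B=\emptyset$, divide by $\det\Delta_{V_j}$ and let $j\to\infty$. This gives
\begin{equation}\label{sub}
\omega(\gamma)m(\gamma)\le\sum_{\gamma'\in\Gamma_n(\gamma)}\omega(\gamma')m(\gamma').
\end{equation}
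The ratio $\omega_{V_j}(\gamma')/\omega_{V_j}(\gamma)$ is the weight $\omega_W$ of the added piece. Averaging (\ref{sub}) over $n<N$ and using Lemma \ref{paths}, we find
\[
m(\gamma)\le\frac{2K}N\sum_{0\le t\le2\beta N-1}\pee_x(X[0,t]\cap\gamma^-=\emptyset).
\]
Letting $N\to\infty$,
\begin{equation}\label{esc}
m(\gamma)\le4\beta K\esc(\gamma).
\end{equation}

\smallskip
2. {\sl Both signs occur.} Fix $\delta>0$ and suppose that $m(\gamma)\geq\delta$. The constants $p,k,K',c,r,L$ chosen below depend only on $\delta$, $s$ and $S$. The statements hold for all large $j$.

By (\ref{L2}) and the Cauchy--Schwarz inequality, $\mu_W(u(x)<0)\geq3p$ with $p=\delta^2/(6K^2)$. Since $Z$ vanishes on $B(x,k)$, the variable $P_W^ku(x)$ has mean $G_WZ(x)$. By (\ref{drift}) and (\ref{esc}), this mean is at least $s\delta/(8\beta K)$. By (\ref{balance}) and (\ref{tail}), the variance is at most $4\varepsilon_k$. We can thus choose $k$ so that $\mu_W(P_W^ku(x)\le0)\le p$. By (\ref{L2}), we can then choose $K'$ so that $|u|\le K'$ on $B(x,k+1)$ with probability at least $1-p$.

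Let $\Lambda$ be the connected set of sites that can be reached from $x$ by at most $k$ steps inside $W$. With probability at least $p$,
\begin{equation}\label{both}
u(x)<0,\qquad\max_\Lambda u>0,\qquad|u|\le K'\mbox{ on }B(x,k+1).
\end{equation}

\smallskip
3. {\sl A strict gain.} Let $\eta\in\re_W$ satisfy (\ref{both}), and write $M=M_W(\eta)=-u^-$. Put
\[
Y=(D-\eta+\Delta M)\mathbf 1_\Lambda .
\]
Then $0\le Y\le D(K'+1)$. So $Y$ takes a bounded number of values, and has bounded total mass. Fix one value $Y$ that occurs, together with (\ref{both}), with probability at least $3c$, where $c>0$.

Add the grains of this fixed $Y$ one at a time. Each intermediate configuration has law $\mu_W$, so Lemma \ref{aval} applies at each step. Hence there is $r>k$ such that, for $B=B(x,r)$, each of the functions
\[
U_W(\eta+Y)-U_W(\eta),\qquad U_W(\eta+Z+Y)-U_W(\eta+Z)
\]
is supported in $B$ with probability at least $1-c$. All these events occur together with probability at least $c$. Consider an $\eta$ for which they do.

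On the one hand, $M$ stabilizes $\eta+Y$ on $W\cap B$, and $M=M_W(\eta+Y)$ outside $B$. By (\ref{comp}),
\begin{equation}\label{down}
M^B_W(\eta+Y)\le M.
\end{equation}
On the other hand, $U_W(\eta+Y)(x)\geq0>M(x)$. Next let $v=U_W(\eta+Z+Y)-M$. By monotonicity $v\geq u^+$, so $v$ is nonnegative, and positive somewhere in $\Lambda$. On $\Lambda$ we have $Z=0$, so
\[
D\geq\eta+Y-\Delta U_W(\eta+Z+Y)=D-\Delta v .
\]
Thus $\Delta v\geq0$ on $\Lambda$, and if $v$ vanishes at a site of $\Lambda$, it vanishes at all its neighbors. As $\Lambda$ is connected, $v(x)>0$. We conclude that
\begin{equation}\label{up}
M_W(\eta+Y)(x)\geq M(x)+1.
\end{equation}

The function $M_W-M^B_W$ is nonnegative and depends only on the class of its argument modulo $\Delta_W\Z^W$. The class of $\eta+Y$ is uniform. So (\ref{down}) and (\ref{up}) give
\[
e^B_W(x)\geq e_W(x)+c\det\Delta_W .
\]
Now expand $e_W^B(x)$ by Lemma \ref{step}, following each path until its endpoint leaves $B$. This takes at most $L=|B|$ steps. At that point $e^B$ equals $e$, and we continue with the empty set in place of $B$ until $L$ steps have been made. In the limit,
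\begin{equation}\label{gain}
\omega(\gamma)\big(m(\gamma)+c\big)\le\sum_{\gamma'\in\Gamma_L(\gamma)}\omega(\gamma')m(\gamma')\qquad\mbox{whenever }m(\gamma)\geq\delta .
\end{equation}

\smallskip
4. {\sl Conclusion.} Put $F_n=\sum_{|\gamma|=n}\omega(\gamma)m(\gamma)$ and $Q_n=\sum_{|\gamma|=n}\omega(\gamma)$. By Lemma \ref{paths}, $\liminf Q_n\le4\beta$. By (\ref{sub}), $F_n$ is nondecreasing. Since $F_n\le KQ_n$, it has a finite limit. By (\ref{sub}) and (\ref{gain}), the paths of length $n$ with $m(\gamma)\geq\delta$ have total weight at most $(F_{n+L}-F_n)/c$. Hence
\[
F_0\le F_n\le\delta Q_n+\frac Kc(F_{n+L}-F_n).
\]
It follows that $F_0\le4\beta\delta$ for every $\delta>0$. So $F_0=0$, which is the claim. \QED

To remove the drift $s$, and later to construct the boundary corrections, we use a rounding lemma.

\begin{lemma}\label{round}
Let $q_j$ be real functions supported on the inner boundary $\partial V_j$. Their values can be rounded up or down to integers $Y_j(x)$ in such a way that $G_{V_j}(Y_j-q_j)\to0$ pointwise.
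\end{lemma}

\noindent{\bf Proof:} Round independently at random, preserving the means. Then $G_{V_j}(Y_j-q_j)(y)$ has second moment at most $\sum_{x\in\partial V_j}G(x,y)^2$, which tends to zero by (\ref{bubble}). For an enumeration $(y_i)$ of $S$, the expectation of $\sum_i2^{-i}\min(1,|G_{V_j}(Y_j-q_j)(y_i)|)$ therefore tends to zero. For each $j$, choose an outcome for which this sum does not exceed its expectation. \QED

\begin{proposition}\label{cancel}
If $Z_j\in\Z^{V_j}$ and $G_{V_j}Z_j\to0$ pointwise, then $\E_{V_j}|u^{Z_j}_{V_j}(y)|\to0$ for every $y$.
\end{proposition}

\noindent{\bf Proof:} By transitivity we may take $y=o$. Fix $s>0$. Rounding $s\Delta_{V_j}\mathbf 1\geq0$ gives integer functions $Y_j\geq0$ with $G_{V_j}Y_j\to s$. We have
\[
u^{Z_j+Y_j}_{V_j}(\eta)=u^{Z_j}_{V_j}(\eta)+u^{Y_j}_{V_j}(a_{V_j}^{Z_j}\eta).
\]
The last term is nonnegative, and its mean at $o$ tends to $s$. Lemma \ref{sign} applies to the left hand side. Hence $\limsup_j\E_{V_j}[u^{Z_j}_{V_j}(o)^-]\le s$. Since $s$ is arbitrary and $\E_{V_j}u^{Z_j}_{V_j}(o)\to0$, the claim follows. \QED

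\subsection{Group structure}

\noindent{\bf Proof of Theorem \ref{group}:}\\
1. Put $H_V(\eta)=G_V(\eta-\E_V\eta)$. By (\ref{tail}), each coordinate of
\[
H_V(\eta)-\frac1D\sum_{n<k}P_V^n(\eta-\E_V\eta)=P_V^kH_V(\eta)
\]
has second moment at most $\varepsilon_k$, uniformly in $V$. For fixed $k$, each coordinate of the sum is a local function, which converges uniformly as $V\uparrow S$ to the same coordinate of $H^{(k)}=D^{-1}\sum_{n<k}P^n(\eta-\rho)$. Hence
\[
\|H^{(k)}(x)-H^{(l)}(x)\|_{L^2(\mu)}\le\sqrt{\varepsilon_k}+\sqrt{\varepsilon_l},
\]
and $H$ exists. The same uniform approximation shows that
\begin{equation}\label{joint}
(\eta,H_V(\eta))\mbox{ under }\mu_V\mbox{ converges in law to }(\eta,H(\eta))\mbox{ under }\mu .
\end{equation}
In particular $\Delta H=\eta-\rho$.

\smallskip
2. The definition of $H$ commutes with automorphisms. Almost surely $a_x\eta-\eta=\delta_x-\Delta n$, where $n\in\Z^{(S)}$ counts the topplings. Since $a_x$ preserves $\mu$, the definition also gives
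\begin{equation}\label{cocycle}
H(a_x\eta)=H(\eta)+G_x-n.
\end{equation}
Thus the law of $h$ is invariant under translation by every $G_x$.

These elements generate a dense subgroup of $\K$. Indeed, the characters of $(\R/\Z)^S$ are given by the $f\in\Z^{(S)}$. If $f$ annihilates all $G_x$, then $Gf$ is integer valued. By (\ref{bubble}) it is square summable, hence finitely supported. So $f\in\Delta\Z^{(S)}$, and $f$ annihilates $\K$. It follows that $h$ has Haar distribution, and that the dual group of $\K$ is $\Z^{(S)}/\Delta\Z^{(S)}$.

We turn to injectivity. Given $\epsilon>0$, there are a finite set $B$ and $\theta>0$ with the following property. If $V\supset B$, $Z\in\Z^V$, and $G_VZ(y)$ is within $\theta$ of an integer for each $y\in B$, then
\begin{equation}\label{equi}
\mu_V\big(a^Z_V\eta(o)\neq\eta(o)\big)\le\epsilon .
\end{equation}
Otherwise, take counterexamples $(V_j,Z_j)$ for $B=B(o,j)$ and $\theta=1/j$. Subtracting an element of $\Delta_{V_j}\Z^{V_j}$ from $Z_j$ does not change $a^{Z_j}_{V_j}$, so we may assume that $G_{V_j}Z_j\to0$ pointwise. Then $Z_j(o)=0$ eventually. By Proposition \ref{cancel}, the toppling numbers at $o$ and its neighbors vanish with probability tending to one. This is a contradiction.

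Choose a continuous $\Phi:(\R/\Z)^S\to[0,1]$ with $\Phi(0)=1$ that vanishes unless all coordinates in $B$ are within $\theta$ of $0$. Let $\eta,\eta'$ be independent with law $\mu_V$, and put $Z=\eta'-\eta$. The class of $Z$ is independent of $\eta$. Also $\eta'=a_V^Z\eta$ and $H_V(\eta')-H_V(\eta)=G_VZ$. Conditioning on the class of $Z$, we get from (\ref{equi})
\[
\E\big[\Phi(H_V(\eta')-H_V(\eta))\,|\eta'(o)-\eta(o)|\big]\le D\epsilon\,\E\,\Phi(H_V(\eta')-H_V(\eta)).
\]
By (\ref{joint}), the same inequality holds under $\mu\times\mu$ with $h$ in place of $H_V$. Let $\bar\Phi>0$ be the Haar integral of $\Phi$ over $\K$. Since $h$ has Haar distribution, $\int\Phi(h(\eta')-b)\,\mu(d\eta')=\bar\Phi$ for every $b\in\K_\rho$. The function
\[
\Psi(b)=\frac1{\bar\Phi}\int\Phi(h(\eta')-b)\,\eta'(o)\,\mu(d\eta')
\]
therefore satisfies $\int|\eta(o)-\Psi(h(\eta))|\,d\mu\le D\epsilon$. As $\epsilon$ is arbitrary, $\eta(o)$ is almost surely a measurable function of $h(\eta)$. By transitivity, so is every other height.

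\smallskip
3. This follows from part 2, since the characters of $\K$ form an orthonormal basis for Haar measure. \QED

\subsection{Infinite volume processes}

The next lemma transfers convergence between potentials and configurations. Write $\chi=\chi_{\delta_o}$.

\begin{lemma}\label{transfer}
Let $\xi_j$ have law $\mu_{V_j}$. Let $(Z_j^1,\dots,Z_j^m)$ be random elements of $\Z^{V_j}$, independent of $\xi_j$, and put $\xi_j^i=a_{V_j}^{Z^i_j}\xi_j$.
\begin{enumerate}
\item If $(G_{V_j}Z^i_j\bmod1)_i$ converges in law to $(b^i)_i$, then $(\xi_j,\xi^1_j,\dots,\xi^m_j)$ converges in law to $(\eta,\tau_{b^1}\eta,\dots,\tau_{b^m}\eta)$. Here $\eta$ has law $\mu$ and is independent of $(b^i)_i$.
\item If $(\xi_j,\xi_j^1)$ converges in law to $(\eta,\eta')$, then
\[
\E\exp\big(2\pi iG_{V_j}Z^1_j(o)\big)\to\E\big[\chi(\eta')\overline{\chi(\eta)}\big].
\]
\end{enumerate}
\end{lemma}

\noindent{\bf Proof:} By (\ref{balance}), $H_{V_j}(\xi^i_j)=H_{V_j}(\xi_j)+G_{V_j}Z^i_j$ modulo one. By compactness, we may take a joint subsequential limit of the configurations and of all these potentials modulo one. Each $\xi^i_j$ has law $\mu_{V_j}$. So by (\ref{joint}), the potential attached to each limiting configuration is its image under $h$. The limit therefore satisfies $h(\eta^i)=h(\eta)+b^i$, with $\eta$ independent of $(b^i)_i$. This gives part 2. Since $h$ is invertible, it also gives part 1. \QED

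Suppose that $(\eta_t)$ has marginals $\mu$ and is continuous in probability. Approximating $\chi$ in $L^2(\mu)$ by continuous functions, we see that
\begin{equation}\label{cont}
\lim_{t\downarrow0}\E\big[\chi(\eta_t)\overline{\chi(\eta_0)}\big]=1.
\end{equation}

\noindent{\bf Proof of Theorem \ref{nec}:} By Theorem \ref{group}, $S_V^\vi(t)$ multiplies $\chi_f$ by
\[
\exp\Big(t\sum_{x\in V}\vi(x)\big(e^{2\pi iGf(x)}-1\big)\Big).
\]
By (\ref{cocycle}), the toppling numbers that lead from $\eta$ to $\eta'=\prod_{x\in V}a_x^{N^x_t}\eta$ are
\begin{equation}\label{odo}
\sum_{x\in V}N^x_tG_x+H(\eta)-H(\eta'),
\end{equation}
and $\eta'$ has law $\mu$.

Assume (\ref{S1}). The sums in the exponent converge absolutely, which gives statement 2. Next, $G_{V_j}N_t$ increases to $GN_t$, which is finite and continuous in probability. Lemma \ref{transfer} gives statement 3. Finally, (\ref{odo}) has mean at most $tG\vi$, which gives statement 4.

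Assume that (\ref{S1}) fails. Since $G$ is bounded, $\sum_xN^x_tG(x,y)=\infty$ almost surely, for all $t>0$ and $y$. At $y$, the last two terms of (\ref{odo}) are bounded in $L^2$. So (\ref{odo}) tends to infinity in probability. Being monotone in $V$, it does so almost surely. Hence statement 4 fails.

To refute statement 3, put
\[
\lambda_j=\sum_{x\in V_j}\vi(x)\big(e^{2\pi iG_{V_j}(o,x)}-1\big).
\]
To refute statement 2, define $\lambda_j$ in the same way with $G$ in place of $G_{V_j}$. We have $G(o,x)\le1/4$ outside a finite set, and $\sin2\pi a\geq4a$ on $[0,1/4]$. So in both cases $\operatorname{Im}\lambda_j\to\infty$.

If the statement in question held, then $e^{t\lambda_j}$ would converge for each $t$ to a limit $\phi(t)$, with $\phi(t)\to1$ as $t\downarrow0$. For statement 2 this is seen by applying the semigroups to $\chi$. For statement 3 it follows from Lemma \ref{transfer} and (\ref{cont}). But $\operatorname{Re}\lambda_j\le0$, so $|\int_0^Te^{t\lambda_j}dt|\le2/|\lambda_j|\to0$. By dominated convergence, $\int_0^T\phi(t)\,dt=0$ for every $T$. This is a contradiction. \QED

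\noindent{\bf Proof of Theorem \ref{process}:}\\
1. The process $b_t$ has independent stationary increments and is continuous in probability. Thus $h(\eta)+b_t$ is a stationary Markov process on $\K_\rho$, and $h^{-1}$ carries it to $\eta^w$. Continuity in probability of $\eta^w$ follows from continuity in measure of $b\mapsto\tau_b$. With the real valued $b_t$ of (\ref{bt}), put
\[
n_t=b_t+H(\eta^w_0)-H(\eta^w_t).
\]
It is integer valued by the definition of $\tau_{b_t}$. It is square integrable with mean $tw$, and $\Delta n_t=N_t+\eta^w_0-\eta^w_t$.

\smallskip
2. We have $\chi_f\circ\tau_b=e^{2\pi i\langle f,b\rangle}\chi_f$ and $\E\, e^{2\pi i\langle f,b_t\rangle}=e^{t\lambda_f}$. Let $f\notin\Delta\Z^{(S)}$, and write $Gf=v+\xi$ with $v\in\Z^{(S)}$ and $|\xi|\le1/2$. Then $\Delta\xi=f-\Delta v$ is a nonzero integer function. Since $\Delta$ has norm at most $2D$ on $\ell^2$, we get $\|\xi\|_2\geq1/(2D)$. Therefore
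\[
-\operatorname{Re}\lambda_f=\sum_x\vi(x)\big(1-\cos2\pi\xi(x)\big)\geq8\sum_x\vi(x)\xi(x)^2\geq\frac2{D^2}\inf\vi .
\]
The second sum is positive if $\vi>0$ everywhere. Both claims follow, because the $\chi_f$ form an orthonormal basis.

\smallskip
3. For $x\in V_j$, let $q_j(x)$ be the sum of $w$ over the neighbors of $x$ outside $V_j$. Then $w=G_{V_j}(\vi+q_j)$ on $V_j$. Let $Y_j(t)$ be the rounding of $tq_j$ given by Lemma \ref{round}. On $V_j$,
\[
G_{V_j}(N_t+Y_j(t))=tw+G_{V_j}(N_t-t\vi)+G_{V_j}(Y_j(t)-tq_j).
\]
By (\ref{S2}) and dominated convergence, this tends to $b_t$ coordinatewise in $L^2$. Now apply Lemma \ref{transfer}.

\smallskip
For the converse, suppose that (\ref{S2}) fails. For any deterministic $Y_j$ and any $t>0$, Fatou's lemma gives
\[
\Big|\E\, e^{2\pi iG_{V_j}(N_t+Y_j)(o)}\Big|=\exp\Big(-t\sum_x\vi(x)\big(1-\cos2\pi G_{V_j}(o,x)\big)\Big)\longrightarrow0 .
\]
Take $Y_j=Y_j(t)-Y_j(0)$. By Lemma \ref{transfer}, a limit process would have $\E[\chi(\eta_t)\overline{\chi(\eta_0)}]=0$ for all $t>0$. This contradicts (\ref{cont}). \QED

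\noindent{\bf Proof of Theorem \ref{constant}:} Put $w_j=G_{V_j}\mathbf 1$. We first check that $w_j-c_j\to w$ pointwise. On the tree the two functions agree on $V_j$, because both are radial, solve the same equation and vanish at $o$.

On $\Z^d$, the function $w_j-c_j-w$ is harmonic in $V_j$, and is $O(j^2)$ by the maximum principle. It vanishes at $o$ and has the symmetries of the cube, so it also vanishes at the neighbors of $o$. By the difference estimates for harmonic functions \cite{LL}, on each finite set its second differences are bounded and its third differences tend to zero. Every subsequential limit is thus a harmonic polynomial of degree at most two, with the symmetries of the cube and vanishing at $o$. Such a polynomial is zero.

\smallskip
1. For $t_j=\lfloor c_jt\rfloor/c_j$ we have, on $V_j$,
\[
G_{V_j}N_{t_j}=\lfloor c_jt\rfloor+t_j(w_j-c_j)+G_{V_j}(N_{t_j}-t_j\mathbf 1).
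\]
The first term is an integer. Since $t_j\to t$, (\ref{bubble}) shows that the sum of the other two converges to $b_t$ coordinatewise in $L^2$. Lemma \ref{transfer} applies.

\smallskip
2. The variable $G_{V_j}N_{t/c_j}(y)$ has mean $tw_j(y)/c_j\to t$ and variance at most $t\beta/c_j\to0$. Lemma \ref{transfer} gives the first claim. For the second, put $Z_j=N_{1/c_j}-\Delta_{V_j}\mathbf 1$. Then $G_{V_j}Z_j\to0$ coordinatewise in probability, so every subsequence has a further subsequence along which this holds almost surely. Applying Proposition \ref{cancel} conditionally on $N$, we get $u^{Z_j}_{V_j}(y)\to0$ in probability. By (\ref{equiv}), the number of topplings at $y$ is $u^{Z_j}_{V_j}(y)+1$. \QED

\subsection{Graphs without the bubble condition}

\noindent{\bf Proof of Proposition \ref{low}:} Let $X,X'$ be independent walks started at $y$ and $y'$. On a transient transitive graph with $\sum_xG(o,x)^2=\infty$, the walk $X'$ hits $\LE(X)$ almost surely \cite{LPS}.

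Add a grain at $x$, and consider the expected number of waves in $W$ that contain $y$ but not $y'$. By Section \ref{waves}, Wilson's theorem and (\ref{weights}), it equals
\[
\frac1D\sum_{\gamma:\,y\to x}\hat\omega_W(\gamma)\,\pee(X'\mbox{ leaves $W$ before hitting }\gamma).
\]
As $W\uparrow S$, this converges by dominated convergence to
\[
\pi_x(y,y')=\frac1D\sum_{t\geq0}\pee\big(X_t=x,\ X'\cap\LE(X[0,t])=\emptyset\big).
\]
The height at $y\neq x$ changes only if some wave separates $y$ from one of its neighbors. With Lemma \ref{aval}, this gives
\begin{equation}\label{change}
\mu\big(a_x\eta(y)\ne\eta(y)\big)\le\sum_{y'\sim y}\big(\pi_x(y,y')+\pi_x(y',y)\big).
\end{equation}

Let $\vi_j(x)=D\,\mathbf 1_{V_j}(x)\,\pee_x(X_t\notin V_j\mbox{ for all }t\geq1)$. This function is supported on $\partial V_j$. Let $\sigma_j$ be the time of the last visit of $X$ to $V_j$. For $o,y\in V_j$, the last exit decomposition gives
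\[
\sum_x\vi_j(x)G(o,x)=1,\qquad\sum_x\vi_j(x)\pi_x(y,y')=\pee\big(X'\cap\LE(X[0,\sigma_j])=\emptyset\big).
\]
Each initial segment of $\LE(X)$ is eventually contained in $\LE(X[0,\sigma_j])$. So the last probability tends to zero.

Let $\vi$ be the sum of the $\vi_j$ along a sufficiently sparse subsequence. Then (\ref{S1}) fails. By (\ref{change}), however, $\sum_x\vi(x)\|a_xF-F\|_1<\infty$ for every local function $F$. We conclude as in \cite{MRS}. For $V\subset V'$, commutativity and contractivity give
\[
\|S^\vi_{V'}(t)F-S^\vi_V(t)F\|_1\le t\sum_{x\in V'\setminus V}\vi(x)\|a_xF-F\|_1 .
\]
Hence $S_V^\vi(t)F$ converges in $L^1(\mu)$, uniformly on bounded time intervals. These functions are uniformly bounded, so the convergence also holds in $L^2(\mu)$. Since local functions are dense, the limit is a strongly continuous semigroup on $L^2(\mu)$. \QED

\begin{thebibliography}{99}\small

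\bibitem{AJ} S.R. Athreya and A.A. J\'arai, Infinite volume limit for the stationary distribution of Abelian sandpile models, {\it Comm. Math. Phys.} {\bf 249} (2004).

\bibitem{BTW} P. Bak, C. Tang and K. Wiesenfeld, Self-organized criticality: an explanation of the $1/f$ noise, {\it Phys. Rev. Lett.} {\bf 59} (1987).

\bibitem{BHJ} S. Bhupatiraju, J. Hanson and A.A. J\'arai, Inequalities for critical exponents in $d$-dimensional sandpiles, {\it Electron. J. Probab.} {\bf 22} (2017).

\bibitem{BR} A. Bou-Rabee, Sandpile avalanches in two dimensions are finite, arXiv:2610.13940.

\bibitem{Dhar} D. Dhar, Self-organized critical state of sandpile automaton models, {\it Phys. Rev. Lett.} {\bf 64} (1990).

\bibitem{DRSV} D. Dhar, P. Ruelle, S. Sen and D.-N. Verma, Algebraic aspects of Abelian sandpile models, {\it J. Phys. A} {\bf 28} (1995).

\bibitem{FLP} A. Fey, L. Levine and Y. Peres, Growth rates and explosions in sandpiles, {\it J. Stat. Phys.} {\bf 138} (2010).

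\bibitem{FR} A. Fey and F. Redig, Organized versus self-organized criticality in the abelian sandpile model, {\it Markov Process. Related Fields} {\bf 11} (2005).

\bibitem{Ha} B. Hayes, Harmonic models and Bernoullicity, {\it Compos. Math.} {\bf 157} (2021).

\bibitem{HLMPPW} A.E. Holroyd, L. Levine, K. M\'esz\'aros, Y. Peres, J. Propp and D.B. Wilson, Chip-firing and rotor-routing on directed graphs, in {\it In and Out of Equilibrium 2}, Birkh\"auser (2008).

\bibitem{HJL} R. Hough, D. Jerison and L. Levine, Sandpiles on the square lattice, {\it Comm. Math. Phys.} {\bf 367} (2019).

\bibitem{Hu} T. Hutchcroft, Universality of high-dimensional spanning forests and sandpiles, {\it Probab. Theory Related Fields} {\bf 176} (2020).

\bibitem{IKP} E.V. Ivashkevich, D.V. Ktitarev and V.B. Priezzhev, Waves of topplings in an Abelian sandpile, {\it Physica A} {\bf 209} (1994).

\bibitem{Ja} A.A. J\'arai, Abelian sandpiles: an overview and results on certain transitive graphs, {\it Markov Process. Related Fields} {\bf 18} (2012).

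\bibitem{JR} A.A. J\'arai and F. Redig, Infinite volume limit of the Abelian sandpile model in dimensions $d\geq3$, {\it Probab. Theory Related Fields} {\bf 141} (2008).

\bibitem{JW} A.A. J\'arai and N. Werning, Minimal configurations and sandpile measures, {\it J. Theoret. Probab.} {\bf 27} (2014).

\bibitem{LS} M. Lang and M. Shkolnikov, Harmonic dynamics of the abelian sandpile, {\it Proc. Natl. Acad. Sci. USA} {\bf 116} (2019).

\bibitem{LL} G.F. Lawler and V. Limic, {\it Random Walk: A Modern Introduction}, Cambridge University Press (2010).

\bibitem{LMS} R. Lyons, B.J. Morris and O. Schramm, Ends in uniform spanning forests, {\it Electron. J. Probab.} {\bf 13} (2008).

\bibitem{LP} R. Lyons and Y. Peres, {\it Probability on Trees and Networks}, Cambridge University Press (2016).

\bibitem{LPS} R. Lyons, Y. Peres and O. Schramm, Markov chain intersections and the loop-erased walk, {\it Ann. Inst. H. Poincar\'e Probab. Statist.} {\bf 39} (2003).

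\bibitem{MRS} C. Maes, F. Redig and E. Saada, The Abelian sandpile model on an infinite tree, {\it Ann. Probab.} {\bf 30} (2002); arXiv:math-ph/0101005.

\bibitem{MRS2} C. Maes, F. Redig and E. Saada, The infinite volume limit of dissipative abelian sandpiles, {\it Comm. Math. Phys.} {\bf 244} (2004).

\bibitem{Pr} V.B. Priezzhev, Structure of two-dimensional sandpile. I. Height probabilities, {\it J. Stat. Phys.} {\bf 74} (1994).

\bibitem{SV} K. Schmidt and E. Verbitskiy, Abelian sandpiles and the harmonic model, {\it Comm. Math. Phys.} {\bf 292} (2009).

\bibitem{Wi} D.B. Wilson, Generating random spanning trees more quickly than the cover time, {\it Proc. 28th ACM Symposium on Theory of Computing} (1996).

\end{thebibliography}
\end{document}
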